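\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\iddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\ }
\numberwithin{equation}{section}

\title[A short proof of the flatness criterion]
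{A short proof of the flatness criterion\\ for pseudo-effective sheaves\\ on compact K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Deng and Matsumura have shown that a pseudo-effective sheaf with zero first Chern class on a potentially klt compact K\"ahler space is flat on the smooth locus, and becomes a numerically flat vector bundle on a finite quasi-\'etale cover, up to taking reflexive hulls. In this paper, we give a short proof by induction on the rank, which uses neither stability nor Hermitian--Einstein metrics.

The induction rests on two observations. First, a limit of the dual metrics is already flat modulo its null spaces, and this produces a Hermitian flat subsheaf. Second, local freeness at the singular points follows from one application of the Ohsawa--Takegoshi theorem.
\end{abstract}

\maketitle

\section{Introduction}

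Many structure theorems in K\"ahler geometry depend on the fact that semipositivity and the vanishing of the first Chern class together force flatness. The model case is that of a nef vector bundle with $c_1=0$ on a compact K\"ahler manifold. Such a bundle is an iterated extension of Hermitian flat bundles by Demailly--Peternell--Schneider \cite{DPS94}, and is therefore flat by Simpson \cite{Sim92}.

Birational geometry calls for versions in which the metrics, the sheaf and the space may all be singular. H\"oring--Peternell \cite{HP19} obtained a criterion of this kind on projective klt varieties that are smooth in codimension two, and Wu \cite{Wu22} treated reflexive sheaves on compact K\"ahler manifolds; see \cite{Lan26} for recent algebraic results. Our aim is to give a short proof of the following theorem of Cao--Deng--Matsumura.

\begin{thm}[{\cite[Theorem 1.1]{CDM26}}]\label{thm-main}
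Let $X$ be a compact K\"ahler space such that $(X,\Delta)$ is klt for some effective $\mathbb Q$-divisor $\Delta$. If $\cE$ is a pseudo-effective torsion-free sheaf on $X$ with $c_1(\cE)=0$, then:
\begin{itemize}
\item[(i)] for some finite quasi-\'etale cover $\nu\colon X'\to X$, the sheaf $\nu^{[*]}\cE:=(\nu^*\cE)^{**}$ is locally free and numerically flat;
\item[(ii)] the sheaf $\cE^{**}|_{X_\reg}$ is locally free and flat.
\end{itemize}
\end{thm}

The definitions are recalled in Section~\ref{sec-pre}. Of the condition $c_1(\cE)=0$, we use only that the degree of $\cE$ vanishes for one K\"ahler form.

The proof in \cite{CDM26} starts from a Jordan--H\"older filtration. The stable pieces are shown to be Hermitian flat by means of an extension theorem for metrics on a resolution of $\PP(\cE)$, Hermitian--Einstein metrics for a degenerating family of K\"ahler forms, and the subharmonicity theorem of \cite{CCP19}. The pieces are then put together using three properties of klt singularities: they are quotient singularities in codimension two, classes in $H^1$ extend across subsets of codimension three, and they are rational. Finally, a flat connection is descended to $X_\reg$ one matrix entry at a time.

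Our proof needs none of these steps. In place of the Jordan--H\"older filtration we use the next result, which holds for arbitrary normal singularities. Its last assertion is \cite[Theorem 1.2]{CDM26}.

\begin{thm}\label{thm-sub}
Let $(X,\omega)$ be a normal compact K\"ahler space and $\cE$ a nonzero pseudo-effective torsion-free sheaf with $\deg_\omega\cE=0$. Then $\cE^{**}$ has a nonzero saturated subsheaf which is locally free and Hermitian flat on $X_\reg$. In particular, $\cE^{**}|_{X_\reg}$ is Hermitian flat when $\cE$ is slope-stable with respect to $\omega$.
\end{thm}

We outline the proof of Theorem~\ref{thm-sub}. Away from a subset of codimension two, the positivity of direct images gives singular metrics $q_\e$ on $\cE^*$ with curvature at most $\e\omega$. After rescaling, a subsequence converges to a nonzero semidefinite form $q$ which is plurisubharmonic on the total space of $\cE^*$. Over almost every point, the null space of $q$ is the fibre of the non-integrability locus of a negative power of $q$. This locus is analytic, so the null spaces are the annihilators of a subsheaf $\cS\subset\cE^{**}$. The form $q$ induces a semipositively curved metric on $\cS$, and a comparison of determinants shows that it is flat.

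For Theorem~\ref{thm-main}, we pass to a maximally quasi-\'etale cover, where $\cS$ is locally free. By induction on the rank, so is the reflexive hull $\cQ$ of $\cE^{**}/\cS$. It remains to lift local sections of $\cQ$ to $\cE^{**}$, that is, to extend fibrewise linear functions from $\cQ^*$ to $\cE^*$. The Ohsawa--Takegoshi theorem does this, and the klt condition supplies the required integrability. Every construction can be averaged over the Galois group, so assertion (ii) comes with no separate descent argument.

Several ideas are borrowed. The construction of $q_\e$ by direct images, and the plan of extracting a subsheaf from the singularities of a limit metric, appear in \cite{CDM26}, which builds on \cite{CCP19}. Subsheaves arising from degenerating metrics go back to \cite{UY86}. The difference here is that the degenerate limit is itself the flat metric we want, so no Hermitian--Einstein metric is needed to rule it out. The lifting step is a division theorem in the sense of Skoda \cite{Sko78}, and the reduction of division to extension on the dual bundle is due to Ohsawa \cite{Ohs02}. Small Lelong numbers play a similar role in \cite{DPS94,Wu22,CDM26}. Lemma~\ref{lem-flat} is known from \cite{Rau15,CP17}, and Proposition~\ref{prop-conn} is an equivariant form of Deng's proof \cite{Den21} of Simpson's theorem.

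Beyond standard complex analysis, Hodge theory and resolution of singularities, we quote three results: the positivity of direct images, the Ohsawa--Takegoshi theorem, and the existence of maximally quasi-\'etale covers (Theorems~\ref{thm-direct}, \ref{thm-OT} and \ref{thm-cover}). All three are also inputs of \cite{CDM26}.

\section{Tools and preparations}\label{sec-pre}

\subsection{Notation and conventions}

Throughout, $X$ is a connected normal compact K\"ahler space of dimension $n$, with K\"ahler form $\omega$. The letter $\psi$ denotes a smooth local potential, so that $\omega=\iddbar\psi$. We call $X$ \emph{potentially klt} if $(X,\Delta)$ is klt for some effective $\Delta$. Sheaves are coherent, and $r$ denotes the rank of $\cE$. Resolutions $\pi\colon Y\to X$ are projective morphisms, so $Y$ is a compact K\"ahler manifold.

An open set $X^\circ\subset X_\reg$ is \emph{big} if $X\setminus X^\circ$ is analytic of codimension at least two. Then $X^\circ$ is connected and $\pi_1(X^\circ)=\pi_1(X_\reg)$. For $U\subset X$ open, the following objects extend uniquely from $U\cap X^\circ$ to $U$: sections of reflexive sheaves, meromorphic functions (Levi's theorem, see \cite[Chapter 9]{GR84}), and plurisubharmonic (psh) functions \cite[Satz 4]{GR56}.

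We use two classical facts about a psh function $\varphi\not\equiv-\infty$ on a connected manifold \cite[Chapter 5]{Dem12}. The set of points near which $e^{-\varphi}$ is not integrable is analytic. By Skoda's lemma, the Lelong number of $\varphi$ is at least $2$ at each such point; in particular $\varphi=-\infty$ there.

\subsection{Singular Hermitian metrics and pseudo-effective sheaves}

Since our limits may degenerate, it is convenient to work with semidefinite forms on dual bundles.

Let $V$ be a holomorphic vector bundle on a connected manifold. A \emph{form} on $V$ is a function $q\colon V\to[0,\infty)$ whose restriction $q_x$ to each fibre is a Hermitian quadratic form. It is \emph{nondegenerate} if $q_x$ is positive definite for almost every $x$, and \emph{psh} if it is psh on the total space of $V$. A smooth metric is psh exactly when it is Griffiths seminegative. In a local trivialization, a psh form is the decreasing limit of the smooth psh metrics
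\begin{equation}\label{eq-reg}
q^\delta:=q*\rho_\delta+\delta|\xi|^2,
\end{equation}
where $\xi$ is the fibre variable and the convolution with a standard mollifier is taken in the base. Hence $\log q$ and $\log\det q$ are psh or identically $-\infty$. The same regularization shows that the nondegenerate psh forms on $V$ are the duals of the semipositively curved singular Hermitian metrics on $V^*$; see \cite{Rau15}.

A form $q$ on a bundle over $X^\circ$ is \emph{$\e$-psh} if the local forms $e^{\e\psi}q$ are psh. This property passes to subbundles. If $V$ has rank $k$, it implies that $\det q$ is a $k\e$-psh form on $\det V$.

\begin{defn}\label{def-psef}
Let $\cE$ be a torsion-free sheaf on $X$, and let $X_0$ be the big open set of smooth points at which $\cE$ is locally free.
\begin{itemize}
\item[(1)] $\cE$ is \emph{pseudo-effective} if each $\Sym^m\cE|_{X_0}$, $m\ge1$, has a singular Hermitian metric $h_m$ with $\sqrt{-1}\Theta_{h_m}\ge-\omega\otimes\id$. In other words, $h_m^*$ is a nondegenerate $c$-psh form, where $c>0$ is a normalizing constant independent of $m$.
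\item[(2)] $\cE$ is \emph{weakly positively curved} if there is a big open set $X^\circ\subset X_0$ such that $\cE^*|_{X^\circ}$ has a nondegenerate $\e$-psh form $q_\e$ for every $\e>0$.
\item[(3)] $\cE$ has \emph{flat determinant} if $\det\cE$ has a smooth flat metric on some big open set.
\end{itemize}
\end{defn}

Item (1) is the definition used in \cite{CDM26}. We now state the two analytic theorems that we need.

\begin{thm}[{\cite[Theorem 3.3.5]{PT18}, \cite[Theorem 21.1]{HPS18}}]\label{thm-direct}
Let $F$ be a vector bundle of rank $r$ on a complex manifold $M$, and let $p\colon\PP(F)\to M$ be the bundle of lines in $F^*$. Let $g$ be a singular metric on $\cO_{\PP(F)}(1)$ with semipositive curvature current, whose restriction to almost every fibre is a smooth metric. Then the fibrewise $L^2$-metric defined by $g^{r+1}$ on
\[
p_*\big(K_{\PP(F)/M}\otimes\cO_{\PP(F)}(r+1)\big)=F\otimes\det F
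\]
agrees almost everywhere with a semipositively curved singular Hermitian metric.
\end{thm}

The cited theorems involve the multiplier ideal of $g^{r+1}$. Here it is trivial along the general fibre, by Skoda's lemma.

\begin{thm}[{\cite{OT87,Ohs88}}]\label{thm-OT}
Let $M$ be a Stein manifold, $\mathbb D^k$ the unit polydisc with coordinates $s_1,\dots,s_k$, and $\Phi$ a psh function on $M\times\mathbb D^k$. Let $f$ be a holomorphic differential form of top degree on $M$ with $\int_M|f|^2e^{-\Phi(\cdot,0)}<\infty$. Then there is a holomorphic differential form $\tilde f$ of top degree on $M\times\mathbb D^k$, equal to $f\wedge ds_1\wedge\dots\wedge ds_k$ along $M\times\{0\}$, with $\int|\tilde f|^2e^{-\Phi}<\infty$.
\end{thm}

Flatness will be detected by the following lemma.

\begin{lemma}[{cf.\ \cite{Rau15,CP17}}]\label{lem-flat}
If $q$ is a nondegenerate psh form and $\log\det q$ is pluriharmonic, then $q$ is a smooth flat metric.
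\end{lemma}

\begin{proof}
We work locally and view forms as matrices. Since $q$ is bounded above and $\det q$ is bounded away from zero, the matrices $q$ and $q^\delta$ of \eqref{eq-reg} are uniformly comparable to the identity. The entries of $q$ are linear combinations of psh functions, so their first derivatives are locally integrable. Hence $\theta^\delta:=(q^\delta)^{-1}\partial q^\delta$ tends to $\theta:=q^{-1}\partial q$ in $L^1_{\rm loc}$.

The curvature $\dbar\theta^\delta$ is Griffiths seminegative, so by polarization it is controlled by its trace: $|\dbar\theta^\delta|\le C\sum_i\partial_i\partial_{\bar i}\log\det q^\delta$. The right-hand side is nonnegative and tends to $0$ as a distribution, hence in $L^1_{\rm loc}$. Thus $\dbar\theta=0$, and $\theta$ is holomorphic. The equation $dq=q\theta+\theta^*q$ now shows that $q$ is smooth, and its curvature is $\dbar\theta=0$.
\end{proof}

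\subsection{Degrees and masses}

The degree of a torsion-free sheaf $\cE$ is
\[
\deg_\omega\cE:=\int_Yc_1(\pi^*\cE/\tor)\wedge\pi^*\omega^{n-1},
\]
where $\pi\colon Y\to X$ is any resolution for which $\pi^*\cE/\tor$ is locally free. The choice of $\pi$ is irrelevant because $\pi^*\omega^{n-1}$ vanishes on exceptional divisors. The condition $c_1(\cE)=0$ means that the same integral vanishes with $\omega^{n-1}$ replaced by any closed $(n-1,n-1)$-form on $X$. It thus implies $\deg_\omega\cE=0$.

\begin{lemma}\label{lem-deg}
Let $\cE$ be torsion-free, and locally free on a big open set $X^\circ$. If $\det\cE^*|_{X^\circ}$ has a nonzero psh form $q$, then $\deg_\omega\cE\ge0$. If equality holds, then $q$ is a smooth flat metric.
\end{lemma}

\begin{proof}
Choose a resolution $\pi$, isomorphic over $X^\circ$, such that $\pi^*\cE/\tor$ and $L:=\pi^*((\Lambda^r\cE)^*)/\tor$ are locally free. The natural pairing $L\otimes\det(\pi^*\cE/\tor)\to\cO_Y$ is an isomorphism over $X^\circ$, so $L^{-1}$ and $\det(\pi^*\cE/\tor)$ differ by an exceptional divisor.

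Near any point, $L$ is generated by the pullback of a local section $\xi$ of $(\Lambda^r\cE)^*$, and $\log q(\xi)$ extends to a psh function across $X\setminus X^\circ$. The currents $\frac1{2\pi}\iddbar\,\pi^*\log q(\xi)$ therefore glue to a positive current $T\in c_1(L^{-1})$. So $\deg_\omega\cE=\int_YT\wedge\pi^*\omega^{n-1}\ge0$, and equality forces $T=0$ over $X^\circ$.
\end{proof}

\begin{lemma}\label{lem-small}
Let $u_\e\not\equiv-\infty$, $\e>0$, be functions on a big open set $X^\circ$ such that the local functions $u_\e+C\e\psi$ are psh, with $C$ independent of $\e$. Then:
\begin{itemize}
\item[(1)] $\iddbar u_\e\to0$ weakly on $X^\circ$ as $\e\to0$;
\item[(2)] given a resolution $\pi\colon Y\to X$ and $p>0$, we have $e^{-p\pi^*u_\e}\in L^1(Y)$ for all small $\e$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $u_\e$ extends to $X$, and $T_\e:=\iddbar\pi^*u_\e+C\e\pi^*\omega$ is a closed positive current on $Y$. Its mass with respect to a K\"ahler form $\omega_Y$ is $C\e\int_Y\pi^*\omega\wedge\omega_Y^{n-1}$, which tends to $0$. Taking $\pi$ isomorphic over $X_\reg$ gives (1). The Lelong numbers of $T_\e$ are bounded by a constant times its mass, so Skoda's lemma gives (2).
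\end{proof}

\subsection{Maximally quasi-\'etale covers}

\begin{thm}[{\cite{GKP16}, \cite[Theorem 2.5]{FO25}}]\label{thm-cover}
If $X$ is potentially klt, there is a finite Galois cover $\nu\colon X'\to X$, \'etale over $X_\reg$ and with $X'$ normal and connected, such that every finite-dimensional complex representation of $\pi_1(X'_\reg)$ factors through the surjection $\pi_1(X'_\reg)\to\pi_1(X')$.
\end{thm}

The analytic version in \cite{FO25} allows a boundary divisor. It is stated as an isomorphism between the profinite completions of the two groups. The Galois closure of such a cover is \'etale over it and has the same property. The formulation with representations follows, as in \cite{GKP16}, because finitely generated linear groups are residually finite. The pair $(X',\nu^*\Delta)$ is again klt \cite[Proposition 5.20]{KM98}, and $X'$ is K\"ahler \cite{Var89}.

\subsection{Flat and numerically flat vector bundles}

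A vector bundle is \emph{flat} (resp.\ \emph{Hermitian flat}) if it comes from a linear (resp.\ unitary) representation of the fundamental group. A vector bundle $E$ on $X$ is \emph{numerically flat} if $\cO_{\PP(E)}(1)$ and $\cO_{\PP(E^*)}(1)$ are nef.

By a \emph{unitary filtration} of $E$ we mean a filtration $0=E_0\subset\dots\subset E_k=E$ by holomorphic subbundles, together with flat Hermitian metrics $h_i$ on the quotients $F_i:=E_i/E_{i-1}$. If a group $G$ acts holomorphically on the base and on $E$, the filtration is \emph{$G$-invariant} when all $E_i$ and $h_i$ are.

\begin{lemma}[{cf.\ \cite[Proposition 1.15]{DPS94}}]\label{lem-nef}
A vector bundle $E$ on $X$ with a unitary filtration is numerically flat.
\end{lemma}

\begin{proof}
Split the filtration smoothly by a partition of unity, and give $E\cong\bigoplus F_i$ the metric $\bigoplus t^{-2i}h_i$. Locally, lift flat orthonormal frames of the $F_i$ to holomorphic sections of the $E_i$, and multiply the $i$-th block by $t^i$. In this holomorphic frame, the matrix of the metric is $\id+O(t)$ in $C^2$ as $t\to0$, with respect to a local embedding of $X$. Its curvature is therefore at least $-Ct\,\omega\otimes\id$, so $\cO_{\PP(E)}(1)$ is nef. The same applies to $E^*$, which also has a unitary filtration.
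\end{proof}

\begin{prop}[{cf.\ \cite{Sim92,Den21}}]\label{prop-conn}
Let a finite group $G$ act on a compact K\"ahler manifold $Y$ and on a vector bundle $E$ over $Y$. If $E$ has a $G$-invariant unitary filtration, then it has a $G$-invariant flat holomorphic connection.
\end{prop}

\begin{proof}
A $G$-invariant smooth metric splits the filtration and identifies $E$ equivariantly with $\bigoplus F_i$ as a smooth bundle. Let $D'+D''$ be the flat unitary connection of this sum. Then $\dbar_E=D''+\eta$ with $\eta=\sum_{d\ge1}\eta_d$, where $\eta_d$ is a $G$-invariant $(0,1)$-form with values in the Hermitian flat bundle $H_d:=\bigoplus_i\operatorname{Hom}(F_i,F_{i-d})$.

Suppose that $D'\eta_a=0$ for all $a<d$. From $\dbar_E^2=0$ we get $D''\eta_d=-\sum_{a+b=d}\eta_a\wedge\eta_b$, and hence $D''D'\eta_d=-D'D''\eta_d=0$. By the $\partial\dbar$-lemma for Hermitian flat bundles, $D'\eta_d=D'D''f$ for a smooth section $f$ of $H_d$. After averaging, $f$ is $G$-invariant. Changing the splitting by the automorphism $\id-f$ leaves $\eta_a$ unchanged for $a<d$ and replaces $\eta_d$ by the $D'$-closed form $\eta_d-D''f$.

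After finitely many such changes, $D'\eta=0$. The $G$-invariant connection $D'+\dbar_E$ then has curvature $D'\eta=0$, and its $(0,1)$-part is $\dbar_E$.
\end{proof}

\section{Technical results}

In this section, $\cE$ is a nonzero reflexive sheaf on $X$, locally free on a big open set $X^\circ$. The first two propositions construct a limit form and the subsheaf that it defines. The third one is the source of local freeness.

\begin{prop}\label{prop-limit}
If $\cE^*|_{X^\circ}$ has nonzero $\e_j$-psh forms $q_j$ with $\e_j\to0$, then it has a nonzero psh form.
\end{prop}

\begin{proof}
Choose finitely many open sets $U'_a\Subset U_a\Subset U''_a$ such that the $U'_a$ cover $X$ and, on $U''_a$, the form $\omega$ has a potential $\psi_a$ and $\cE^*$ has finitely many generators $\xi_{a,i}$. The functions
\[
w_{a,j}:=e^{\e_j\psi_a}\sum_iq_j(\xi_{a,i})
\]
extend to psh functions on $U''_a$. We may thus rescale $q_j$ so that
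\begin{equation}\label{eq-norm}
\max_a\sup_{U'_a\cap X^\circ}w_{a,j}=1 .
\end{equation}
Near each point of $\overline{U_a}\cap\overline{U_b}$, the $\xi_{a,i}$ are holomorphic combinations of the $\xi_{b,i}$. By the Cauchy--Schwarz inequality, $w_{a,j}\le Cw_{b,j}$ on $U_a\cap U_b\cap X^\circ$, with $C$ independent of $j$. Since the $U'_b$ cover $X$, we obtain $w_{a,j}\le C$ on $U_a\cap X^\circ$.

In particular, the matrices of the $q_j$ are locally uniformly bounded on $X^\circ$. By the compactness of bounded families of psh functions, a subsequence converges in $L^1_{\rm loc}$. The local convolutions of the limit are psh forms. They decrease to a psh form $q$ which represents the limit, and is therefore globally defined on $\cE^*|_{X^\circ}$.

Suppose that $q=0$, and let $\pi\colon Y\to X$ be a resolution. The psh functions $\pi^*w_{a,j}\ge0$ are uniformly bounded on $\pi^{-1}(U_a)$, so they tend to $0$ in $L^1(\pi^{-1}(U_a))$. By the mean value inequality, they tend to $0$ uniformly on $\pi^{-1}(U'_a)$. This contradicts \eqref{eq-norm}.
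\end{proof}

\begin{prop}\label{prop-kernel}
Let $q$ be a nonzero psh form on $V:=\cE^*|_{X^\circ}$. There is a unique saturated subsheaf $\cS\subset\cE$ whose annihilator in $V_x$ is the null space $\Ker q_x$ for almost every $x$. This subsheaf is nonzero.
\end{prop}

\begin{proof}
Let $Z\subset V$ be the set of points near which $q^{-r}$ is not integrable. Since $\log q$ is psh, $Z$ is analytic and contained in $\{q=0\}$. By Fubini's theorem, $q_x^{-r}$ is locally integrable on $V_x\setminus Z_x$ for almost every $x$. On the other hand, $q_x^{-r}$ is not integrable near any $\xi_0\in\Ker q_x$, because $q_x(\xi)\le C|\xi-\xi_0|^2$ and $\dim V_x=r$. Hence
\[
Z_x=\Ker q_x\quad\text{for almost every }x\in X^\circ .
\]

The $d$-dimensional linear subspaces of the fibres of $V$ that lie in $Z$ form an analytic subset $\Gamma_d$ of the Grassmann bundle $\operatorname{Gr}(d,V)$. By the proper mapping theorem, its image in $X^\circ$ is either everything or a set of measure zero. Take the largest $d\ge0$ for which the image is everything. For almost every $x$, the space $\Ker q_x$ then has dimension $d$ and is the only point of $\Gamma_d$ over $x$. We have $d<r$ because $q\neq0$. An irreducible component of $\Gamma_d$ that maps onto $X^\circ$ does so with degree one, so it is the graph of a meromorphic section of $\operatorname{Gr}(d,V)$.

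On a small connected neighbourhood $U$ of any point of $X$, choose sections $\xi_1,\dots,\xi_r$ of $\cE^*$ that are generically a basis. After reordering them, $\Ker q_x$ is spanned for almost every $x$ by the vectors
\[
\xi_i+\sum_{j>d}a_{ij}\xi_j\qquad(1\le i\le d),
\]
where the $a_{ij}$ are meromorphic on $U\cap X^\circ$, hence on $U$. Shrinking $U$ and clearing denominators, we obtain a morphism $\cE|_U\to\cO_U^{\oplus d}$. Its kernel is saturated of rank $r-d>0$ and has the required annihilator. Saturated subsheaves that agree generically are equal, so these kernels glue, and $\cS$ is unique.
\end{proof}

\begin{prop}\label{prop-lift}
Assume that $X$ is potentially klt and that $\cE$ is weakly positively curved. Let $0\ne\cS\subsetneq\cE$ be a saturated subsheaf. Suppose that $\cS$ and $\cQ:=(\cE/\cS)^{**}$ are locally free on $X$, and that the line bundle $\det\cQ$ is Hermitian flat on $X$. Then $\cE\to\cQ$ is surjective. In particular, $\cE$ is locally free and $\cS$ is a subbundle.
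\end{prop}

\begin{proof}
Shrink $X^\circ$ so that the forms $q_\e$ of Definition~\ref{def-psef} are defined on it and $0\to\cS\to\cE\to\cQ\to0$ is exact there. Over $X^\circ$, we view $\cQ^*$ as a subbundle of $\cE^*$, and sections of $\cE$ and $\cQ$ as fibrewise linear functions on $\cE^*$ and $\cQ^*$. Write
\[
\det(q_\e|_{\cQ^*})=e^{u_\e}h_0,
\]
where $h_0$ is the flat metric of $\det\cQ^*$. Lemma~\ref{lem-small} applies to the functions $u_\e$.

Fix a point of $X$ and small connected Stein neighbourhoods $U\Subset U_1$ of it. On $U_1$, choose a potential $\psi$, a frame $s_1,\dots,s_k$ of $\cS$, and a frame $z_1,\dots,z_l$ of $\cQ$ such that $z_1\wedge\dots\wedge z_l$ has norm one. We lift each $z_a$ to a section of $\cE$ over $U$, in three steps.

\step{1}
We first choose a measure on $U$ and the number $\e$. Let $\sigma$ generate $\cO(m(K_X+\Delta))$ on $U_1$ for some $m\ge1$, and let $\alpha\ne0$ be a holomorphic $n$-form on $(U_1)_\reg$. As $\Delta\ge0$, we have $\alpha^{\otimes m}=g\sigma$ with $g$ holomorphic on $U_1$. Set
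\[
\mu:=|\sigma|^{2/m}=|g|^{-2/m}|\alpha|^2 .
\]
On $U_\reg$, the meromorphic pluricanonical form $\sigma$ has no zeros, so $\mu$ is locally bounded below by a smooth volume form. On a log resolution of $(X,\Delta)$, the density of $\mu$ is locally comparable to $\prod|y_i|^{2b_i}$ in suitable coordinates, and the klt condition says that all $b_i>-1$. Over $U$, this density is thus in $L^{1+\delta}$ for some $\delta>0$. By H\"older's inequality and Lemma~\ref{lem-small}(2), we can fix $\e>0$ such that
\begin{equation}\label{eq-int}
\int_Ue^{-2u_\e}\,\mu<\infty .
\end{equation}

\step{2}
Next we check that $z_a$ is square integrable on $\cQ^*$. Consider the psh function $A:=e^{\e\psi}q_\e$ on $\cE^*|_{U_1\cap X^\circ}$. Let $B(x)$ be the matrix of its restriction to the fibre $\cQ^*_x\cong\C^l$, in the coordinates $z_1,\dots,z_l$. The diagonal entries of $B$ extend to psh functions on $U_1$, so $B$ is bounded on $U\cap X^\circ$. Moreover, $\det B=e^{u_\e+l\e\psi}$. For almost every $x\in U$, the Gaussian integral and Cramer's rule give
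\begin{equation}\label{eq-gauss}
\int_{\cQ^*_x}|z_a|^2e^{-A}\,d\lambda(z)=\pi^l\,\frac{(B^{-1})_{aa}}{\det B}\le\frac{C}{(\det B)^2}\le C'e^{-2u_\e(x)},
\end{equation}
where $\lambda$ is the Lebesgue measure.

\step{3}
Finally we extend $z_a$. Take a holomorphic function $t\not\equiv0$ on $U$ that vanishes on $U\setminus X^\circ$ and on $\{g=0\}$. Then $W:=U\setminus\{t=0\}$ is a Stein manifold on which $\alpha$ has no zeros and $\cE\to\cQ$ splits. A splitting makes $(z,s)$ a system of fibre coordinates on $\cE^*|_W$, in which $\cQ^*=\{s=0\}$. Consider the neighbourhood of the zero section
\[
\Omega:=\{\xi\in\cE^*|_{U\cap X^\circ}\ :\ |s_i(\xi)|<1\text{ for all }i\},
\qquad\text{so that}\quad
\Omega|_W\cong(W\times\C^l)\times\mathbb D^k .
\]
We apply Theorem~\ref{thm-OT} with
\[
M=W\times\C^l,\qquad f=z_a\,\alpha\wedge dz_1\wedge\dots\wedge dz_l,\qquad\Phi=A+\tfrac1m\log|g|^2 .
\]
Its hypothesis holds by \eqref{eq-int} and \eqref{eq-gauss}. Writing $\tilde f=F\,\alpha\wedge dz\wedge ds$, we obtain a holomorphic function $F$ on $\Omega|_W$ such that
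\[
F|_{\cQ^*}=z_a\qquad\text{and}\qquad\int_{\Omega|_W}|F|^2e^{-A}\,\mu\,|dz\wedge ds|^2<\infty .
\]
The fibrewise volume element $dz\wedge ds$ does not depend on the splitting: it is a frame of $\det\cE=\det\cQ\otimes\det\cS$ over all of $U\cap X^\circ$. Also, $A$ is locally bounded on $\Omega$ and $\mu$ is locally bounded below. Hence $F$ is locally square integrable on $\Omega$, and extends holomorphically across $\{t=0\}$ to $\Omega$.

The fibrewise derivative of $F$ along the zero section is a section of $\cE$ over $U\cap X^\circ$ with image $z_a$ in $\cQ$. Since $\cE$ is reflexive, it extends to $U$.
\end{proof}

\section{Proofs of the main results}

\subsection{From symmetric powers to metrics on the sheaf}

We first replace the hypotheses by two conditions which involve only a big open set.

\begin{prop}\label{prop-weak}
A nonzero pseudo-effective torsion-free sheaf $\cE$ with $\deg_\omega\cE=0$ is weakly positively curved and has flat determinant.
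\end{prop}

\begin{proof}
We work over $X_0$, with $h_m$ and $c$ as in Definition~\ref{def-psef}. The formula $|\xi|^2:=h_m^*(\xi^m)^{1/m}$ for $\xi\in\cE^*$ defines a singular metric on $\cO_{\PP(\cE)}(-1)$. Its dual $g_m$ is a smooth metric on almost every fibre. Since $\xi\mapsto\xi^m$ is holomorphic, $g_me^{-c\psi/m}$ has semipositive curvature. Applying Theorem~\ref{thm-direct} locally on $X_0$, we see that the dual of the $L^2$-metric of $g_m^{r+1}$ defines a nondegenerate $\frac{(r+1)c}{m}$-psh form $\tilde q_m$ on $\cE^*\otimes\det\cE^*$.

The determinant of this bundle is $(\det\cE^*)^{\otimes(r+1)}$, so $(\det\tilde q_m)^{1/(r+1)}$ is a nonzero $\frac{rc}{m}$-psh form on $\det\cE^*$. Proposition~\ref{prop-limit}, applied to the reflexive sheaf $\det\cE=(\Lambda^r\cE)^{**}$, gives a nonzero psh form $h_0$ on $\det\cE^*$. By Lemma~\ref{lem-deg}, $h_0$ is a smooth flat metric. The forms $\tilde q_m\otimes h_0^{-1}$ on $\cE^*$ then show that $\cE$ is weakly positively curved.
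\end{proof}

\subsection{Proof of Theorem~\ref{thm-sub}}

We prove an equivariant statement, which will also serve for Theorem~\ref{thm-main}.

\begin{prop}\label{prop-sub}
Let $\cE\neq0$ be a weakly positively curved reflexive sheaf with flat determinant, and let a finite group $G$ act on $X$ and on $\cE$. Then $\cE$ has a nonzero $G$-invariant saturated subsheaf $\cS$ which carries a $G$-invariant smooth flat metric on a big open set.
\end{prop}

\begin{proof}
Choose a big open set $X^\circ$ on which we have the forms $q_\e$ and a flat metric $h_0$ on $\det\cE^*$. Intersecting its translates, we may assume that $X^\circ$ is $G$-invariant. Proposition~\ref{prop-limit} gives a nonzero psh form on $\cE^*|_{X^\circ}$; let $q$ be the sum of its translates under $G$. The subsheaf $\cS$ associated with $q$ by Proposition~\ref{prop-kernel} is $G$-invariant by uniqueness.

Remove from $X^\circ$ the locus where the torsion-free sheaf $\cE/\cS$ is not locally free. Then $X^\circ$ is still big, and on it we have an exact sequence of vector bundles
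\[
0\to K\to\cE^*\to\cS^*\to0 .
\]
The psh function $q|_K$ vanishes almost everywhere, hence everywhere. So $q$ descends to a $G$-invariant nondegenerate form $\bar q$ on $\cS^*$, and local holomorphic splittings show that $\bar q$ is psh.

On $\det\cE^*=\det\cS^*\otimes\det K$, write
\[
\det\bar q\otimes\det(q_\e|_K)=e^{u_\e}h_0 .
\]
The left-hand side is a nonzero $r\e$-psh form, so Lemma~\ref{lem-small} applies to $u_\e$. Since $\iddbar\log\det(q_\e|_K)\ge-r\e\omega$, we have
\[
0\le\iddbar\log\det\bar q\le\iddbar u_\e+r\e\omega ,
\]
and the right-hand side tends to $0$ with $\e$. Thus $\log\det\bar q$ is pluriharmonic. By Lemma~\ref{lem-flat}, $\bar q$ is a smooth flat metric, and its dual is the required metric on $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
By Proposition~\ref{prop-weak}, we can apply Proposition~\ref{prop-sub} to $\cE^{**}$ with $G$ trivial. Since $\pi_1(X^\circ)=\pi_1(X_\reg)$, the bundle $\cS|_{X^\circ}$ extends to a Hermitian flat bundle on $X_\reg$. This extension is $\cS|_{X_\reg}$, because a saturated subsheaf of a reflexive sheaf is reflexive.

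By Lemma~\ref{lem-deg}, we have $\deg_\omega(\cS\cap\cE)\ge0$. If $\cE$ is stable, then $\cS$ must have rank $r$, and so $\cS=\cE^{**}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{proof}
We may assume that $\cE\ne0$. Let $\nu\colon X'\to X$ be the cover of Theorem~\ref{thm-cover}, and let $G$ be its Galois group.

\step{1}
We prove the following claim by induction on the rank. \emph{Let $\mathcal F\ne0$ be a $G$-equivariant reflexive sheaf on $X'$ which is weakly positively curved and has flat determinant. Then $\mathcal F$ is locally free and has a $G$-invariant unitary filtration.}

Take $\cS\subset\mathcal F$ as in Proposition~\ref{prop-sub}. On a big open set, $\cS$ is given by a unitary representation of $\pi_1(X'_\reg)$, and this representation factors through $\pi_1(X')$. Being reflexive, $\cS$ is therefore a Hermitian flat vector bundle on $X'$. Its metric is $G$-invariant by continuity. If $\cS=\mathcal F$, the claim is proved.

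Otherwise, consider the $G$-equivariant sheaf $\cQ:=(\mathcal F/\cS)^{**}$. On a big open set, $\cQ^*$ is a subbundle of $\mathcal F^*$ and $\det\cQ=\det\mathcal F\otimes\det\cS^*$. So $\cQ$ is weakly positively curved and has flat determinant. By induction, it is locally free and has a $G$-invariant unitary filtration; in particular, $\det\cQ$ is Hermitian flat on $X'$. Proposition~\ref{prop-lift} shows that
\[
0\to\cS\to\mathcal F\to\cQ\to0
\]
is an exact sequence of vector bundles on $X'$. The subbundle $\cS$, followed by the preimages of the terms of the filtration of $\cQ$, gives the required filtration of $\mathcal F$.

\step{2}
We prove (i). By Proposition~\ref{prop-weak}, $\cE$ is weakly positively curved and has flat determinant. Both properties pass to $\cE':=\nu^{[*]}\cE$ by pulling back the forms, since preimages of big open sets are big and $\nu^*\omega$ is bounded by a multiple of a K\"ahler form on $X'$. By Step~1, $\cE'$ is a vector bundle with a $G$-invariant unitary filtration. It is numerically flat by Lemma~\ref{lem-nef}.

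\step{3}
We prove (ii). Let $\pi\colon Y\to X'$ be a $G$-equivariant resolution which is an isomorphism over $X'_\reg$ \cite{BM97}. By Proposition~\ref{prop-conn}, $\pi^*\cE'$ has a $G$-invariant flat holomorphic connection. We restrict it to $\nu^{-1}(X_\reg)$. This open set is an \'etale Galois cover of $X_\reg$ with group $G$, and on it $\cE'=\nu^*(\cE^{**})$. Hence $\cE^{**}|_{X_\reg}$ is locally free, and the connection descends to a flat holomorphic connection on it.
\end{proof}

\end{document}
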